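\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof. }}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\no{\noindent}
\def\Ac{\mathcal A}\def\Dc{\mathcal D}\def\Fc{\mathcal F}
\def\Gc{\mathcal G}\def\Hc{\mathcal H}\def\Zc{\mathcal Z}
\def\E{\mathbb E}\def\H{\mathbb H}\def\P{\mathbb P}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\Fbb{\mathbf F}\def\1{\mathbf 1}
\def\G{\Gamma}\def\eps{\varepsilon}
\def\clA{\overline{A_T(F)}}
\def\inte{\operatorname{int}}
\def\NAw{\mathbf{NA}^w}\def\NAs{\mathbf{NA}^s}\def\NAr{\mathbf{NA}^r}
\def\EF{\mathbf{EF}}\def\HN{\mathbf{HN}^0}\def\HA{\mathbf H\Ac}
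\def\Da{\mathbf D_1}\def\Db{\mathbf D_2}

\begin{document}

\title{No-arbitrage with proportional transaction costs and general information: criteria without structural assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bouchard's discrete-time model of a market with proportional transaction costs and an arbitrary trading filtration, assuming only that the execution maps are continuous, concave and positively homogeneous. We characterize the weak no-arbitrage condition by approximately consistent price systems. We show that an exactly consistent price system exists if and only if the market is still free of arbitrage after $(m-1)(m+1)^T$ rounds of making its null strategies reversible, where $m\ge2$ is the dimension of the orders and $T$ the horizon. This number is optimal. For linear execution maps and $T\ge1$, the optimal number is $(m+1)^T-2$. Finally, we extend Bouchard's robust no-arbitrage theorem to all models whose one-date trading cones are closed, and show that it can fail otherwise.
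\end{abstract}

\no Key words: Absence of arbitrage, proportional transaction costs, imperfect information, consistent price system, null strategy.

\medskip
\no JEL Classification Numbers: G10.

\no AMS (2020) Subject Classification: 91G15, 60G42.

\section{Introduction}

When orders are executed with a delay, or prices are only partly observed, a trader has to choose an order without knowing its effect on the portfolio. Kabanov and Stricker \cite{KSdelayed} showed that the frictionless fundamental theorem survives in this situation. Proportional transaction costs were treated by Bouchard \cite{B}. In his model, an order $\eta_t$ takes values in a cone $\Ac$, is measurable for the trader's $\sigma$-algebra $\Hc_t$, and changes the portfolio by $F_t(\eta_t)$. The random map $F_t$ is concave and positively homogeneous, and need not be $\Hc_t$-measurable.

The main theorem of \cite{B}, which extends \cite{KRS02}, \cite{KRS03} and \cite{S}, states that robust no-arbitrage is equivalent to the existence of a strictly consistent price system. It rests on two structural assumptions. The first, $\HA$, makes $F_t$ additive over finitely many elementary orders. The second, $\HN$, requires a reversible trade to be undone by the opposite order. De Valli\`ere, Kabanov and Stricker \cite{DKS} later obtained a robust criterion and a hedging theorem in a scheme where orders act linearly.

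More is known under full information. The usual, or weak, no-arbitrage condition $\NAw$ yields a consistent price system when there are two assets \cite{Gr}, but not in general \cite{S,Ku}. Jacka, Berkaoui and Warren \cite{JBW} proved that such a system exists exactly when a market with adjusted prices is free of arbitrage. Their adjusted prices are defined from the closure in probability of the set of attainable claims. They observed that a null strategy removes the friction from the trades it uses, and showed by an example that the null strategies of the original market do not suffice to find the adjustment. K\"uhn and Molitor \cite{KM} proved that the attainable set is closed under a prospective strict no-arbitrage condition. They also proved that a consistent price system exists exactly when some at least as favorable market satisfies this condition, and exhibited a cascade of approximate hedges.

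The purpose of this paper is to treat these questions in the model of \cite{B} with neither $\HA$ nor $\HN$.

First, we give a dual characterization of $\NAw$ itself, with no closedness assumption. It holds if and only if the consistency inequalities can be met up to any prescribed adapted error by a price system which exceeds $1$ with probability close to one (Theorem \ref{thm weak}).

Second, we determine the length of the cascade. Make all null strategies reversible, and repeat the operation in the new market. A consistent price system exists if and only if no arbitrage has appeared after $(m-1)(m+1)^T$ rounds, where $m=\dim\Ac\ge2$. The claims attainable at that stage then form the closure of the original attainable set. For linear maps, $(m+1)^T-2$ rounds decide the existence question. Neither number can be lowered (Theorem \ref{thm cps}). To our knowledge, both criteria are new even under full information. The examples proving optimality use non-adapted maps, and we do not claim optimality within the class of adapted bid-ask processes.

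Third, we characterize the existence of a strictly consistent price system in every model. We deduce the main theorem of \cite{B} whenever the one-date trading cones are closed, for which either of $\HA$ and $\HN$ is enough by itself (Theorem \ref{thm robust}). With no assumption at all, that theorem is false (Remark \ref{rem counter}).

The repeated operation is a stochastic counterpart of facial reduction in conic programming \cite{BW}, and its length corresponds to the singularity degree of \cite{St}. With one date the length is bounded by the dimension. The branching of information makes it exponential in $T$.

Section \ref{sec abs} contains the general results. Applications, and the examples showing that the bounds are attained, are given in Section \ref{sec ex}.

\section{The abstract formulation}\label{sec abs}

Let $\T=\{0,\dots,T\}$ and let $\H=(\Hc_t)_{t\in\T}$ be a filtration on a complete probability space $(\Omega,\Fc,\P)$. We put $\Hc_{T+1}:=\Fc$ and $L^p_+:=L^p(\R^d_+;\Fc)$. Inequalities between vectors are componentwise. Relations between random objects hold almost surely. A bar over a set of random variables denotes closure in probability.

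We use the calculus of measurable closed-valued maps \cite[Chapter 14]{RW} and four standard facts, see \cite{KS}. Here $\Gc\subset\Fc$ is a $\sigma$-algebra.

\begin{itemize}
\item[(F1)] If $x^n\in L^0(\R^k;\Gc)$ and $\liminf|x^n|<\infty$, there are $\Gc$-measurable integers $\tau_n\uparrow\infty$ such that $x^{\tau_n}$ converges a.s.
\item[(F2)] A closed subspace of $L^0(\R^k;\Gc)$ which is stable under multiplication by $L^0(\R;\Gc)$ is the set of $\Gc$-measurable selectors of a $\Gc$-measurable random subspace.
\item[(F3)] (Koml\'os) A bounded sequence in $L^1$ has forward convex combinations which converge a.s.\ to an integrable limit.
\item[(F4)] (Kreps--Yan) Let $C$ be a closed convex cone of $L^1(\R^d;\Fc)$ with $C\supset-L^1_+$ and $C\cap L^1_+=\{0\}$. Then some $Z\in L^\infty((0,\infty)^d;\Fc)$ satisfies $\E[Z\cdot g]\le0$ for all $g\in C$.
\end{itemize}

\subsection{The model}

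Let $\Ac\subset\R^m$ be a closed convex cone with an interior point $a_0$. We write $F=(F_t)_{t\in\T}\in\Fbb$ if each $F_t:\Omega\times\Ac\to\R^d$ is $\Fc$-measurable in $\omega$, and is continuous, positively homogeneous and componentwise concave on $\Ac$. We call $F$ {\sl linear} if $\Ac=\R^m_+$ and $F_t(a)=Y_ta$ for random matrices $Y_t$. Set
\begin{align*}
N_t(F)&:=\{F_t(\eta):\eta\in L^0(\Ac;\Hc_t)\},& N^0_t(F)&:=N_t(F)\cap(-N_t(F)),\\
C_t(F)&:=N_t(F)-L^0_+,& A_t(F)&:=C_0(F)+\dots+C_t(F).
\end{align*}
The sets $C_t(F)$ and $A_t(F)$ are convex cones.

\begin{Remark}\label{rem model}{\rm
In \cite{B}, $\Ac$ is a cone of $d\times d$ matrices, and our $\R^m$ is its linear span. Conversely, our models fit into that framework after adding zero components to $F$ and composing it with the projection on $\Ac$. The two structural assumptions of \cite{B}, which we do not impose, have the following content.

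\smallskip
\no$\HN$: if $\eta\in L^0(\Ac;\Hc_t)$ and $F_t(\eta)\in N^0_t(F)$, then $-\eta\in\Ac$ and $F_t(-\eta)=-F_t(\eta)$.

\smallskip
\no$\HA$: $F_t(a)=\sum (a^{ij})^\pm F_t(\pm e_{ij})$, summed over the signed unit matrices $\pm e_{ij}$ lying in $\Ac$.

\smallskip
\no Under $\HA$, concavity shows that the cones $C_t(F)$ are those of the linear model whose columns are these vectors $F_t(\pm e_{ij})$.}
\end{Remark}

After an equivalent change of measure, which affects none of the above sets, we may and do assume that $\sup\{|F_t(a)|:a\in\Ac,\ |a|\le1\}$ is integrable. For $Z\in L^\infty_+$, put
\[
\bar F_t(a;Z):=\E[Z\cdot F_t(a)\mid\Hc_t].
\]
We take the conditional expectation in the separable Banach space of continuous functions on $\{a\in\Ac:|a|\le1\}$. This gives a version which is continuous and homogeneous in $a$, and the formula remains valid for $a\in L^0(\Ac;\Hc_t)$. The dual conditions of \cite{B} ask that, for all $t\in\T$ and $\eta\in L^0(\Ac;\Hc_t)$,
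\[
\Da:\ \ \bar F_t(\eta;Z)\le0,\qquad\qquad
\Db:\ \ F_t(\eta)\1_{\{\bar F_t(\eta;Z)=0\}}\in N^0_t(F).
\]
The set $\Zc(F)$ of {\sl consistent price systems} consists of the $Z\in L^\infty((0,\infty)^d;\Fc)$ satisfying $\Da$. Those which also satisfy $\Db$ are {\sl strictly consistent} and form the set $\Dc(F)$.

\subsection{The closure of $A_T(F)$}

\subsubsection{Relaxation along null strategies}

Let $\G^F_t:=\{(a,x)\in\Ac\times\R^d:x\le F_t(a)\}$. A {\sl market} is a sequence $\G=(\G_t)_{t\in\T}$ of $\Fc$-measurable random closed convex cones of $\R^m\times\R^d$ with $\G_t\supset\G^F_t$. In every market, the point
\[
z_t:=\big(a_0,\,F_t(a_0)-(1,\dots,1)\big)
\]
is interior to $\G_t$.

A {\sl trade} at date $t$ is a selector $\theta_t=(\eta_t,\xi_t)$ of $\G_t$ whose order $\eta_t$ is $\Hc_t$-measurable. A {\sl strategy} is a sequence $\theta=(\theta_t)_{t\in\T}$ of trades, and its value is $V(\theta):=\sum_t\xi_t$. The set of values is denoted by $A(\G)$, so that $A(\G^F)=A_T(F)$. The market is {\sl arbitrage-free} if $A(\G)\cap L^0_+=\{0\}$.

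A strategy $\theta$ is {\sl null} if $V(\theta)=0$, and {\sl reversible} if $-\theta$ is also a strategy. Let $\Theta_t(\G)$ be the convex cone of null strategies vanishing before date $t$. It is stable under multiplication by $L^0(\R_+;\Hc_t)$. We say that $\G$ is {\sl $t$-regular on} $B\in\Hc_t$ if every element of $\Theta_t(\G)$ vanishing outside $B$ is reversible. We omit $B$ when $B=\Omega$, and {\sl regular} means $0$-regular.

The first lemma is the closedness criterion of \cite{S} and \cite{KRS03}, in the general form due to Pennanen \cite{P}. We include its proof.

\begin{Lemma}\label{lem closed}
If $\G$ is regular, then $A(\G)$ is closed in probability.
\end{Lemma}

\proof Encode a strategy by $x_t:=\eta_t$ for $t\le T$ and $x_{T+1}:=(\xi_0,\dots,\xi_T)$. The conditions $\theta_t\in\G_t$, $t\in\T$, and $u=V(\theta)$ say that $(x,u)$ lies in a certain random closed convex cone. For $0\le t\le T+2$, let $E_t$ be the set of $\Fc$-measurable $(x_0,\dots,x_{t-1},u)$ which can be completed into a selector of this cone by an adapted $(x_t,\dots,x_{T+1})$. Then $E_{T+2}$ is closed and $E_0=A(\G)$.

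Assume that $E_{t+1}$ is closed. It is a convex cone, stable under multiplication by $L^0(\R_+;\Hc_t)$ and under pasting along countable $\Hc_t$-partitions. By regularity, the set of $\Hc_t$-measurable $x_t$ with $(0,x_t,0)\in E_{t+1}$ is symmetric. By (F2), it is the set of selectors of an $\Hc_t$-measurable subspace $H$.

Let $(y^n,u^n)\in E_t$ converge a.s.\ to $(y,u)$. Choose $\Hc_t$-measurable $x^n_t$ with $(y^n,x^n_t,u^n)\in E_{t+1}$. After subtracting a projection, we may take $x^n_t\perp H$. On $B:=\{\liminf|x^n_t|=\infty\}$, divide by $1\vee|x^n_t|$ and apply (F1). This gives $\bar x\perp H$ with $|\bar x|=\1_B$ and $(0,\bar x,0)\in E_{t+1}$. Hence $\P[B]=0$. A second application of (F1) gives $(y,u)\in E_t$. \ep

For $\theta\in\Theta_t(\G)$, let $\G^\theta_s(\omega)$ be the closure of $\G_s(\omega)+\R\theta_s(\omega)$ in $\R^m\times\R^d$. This is the tangent cone to $\G_s(\omega)$ at $\theta_s(\omega)$.

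\begin{Lemma}\label{lem gen}
There is a smallest market $R_t\G$ containing $\G$ in which all elements of $\Theta_t(\G)$ are reversible. It equals $\G^\theta$ for some $\theta\in\Theta_t(\G)$, called a generator of $R_t\G$.
\end{Lemma}

\proof If $\vartheta$ and $\theta-c\vartheta$ lie in $\Theta_t(\G)$ for a constant $c>0$, then $\G^\vartheta\subset\G^\theta$. Let $(w_j)$ be dense in $\R^m\times\R^d$, and let $(\theta^n)$ be a minimizing sequence in $\Theta_t(\G)$ for
\[
\psi(\theta):=\sum_{s,j}2^{-j}\,\E\big[1\wedge\operatorname{dist}(w_j,\G^\theta_s)\big].
\]
Choose constants $c_n>0$ such that $\theta:=\sum_nc_n\theta^n$ converges a.s. Then $\theta\in\Theta_t(\G)$ and $\G^{\theta^n}\subset\G^\theta$ for all $n$, so $\theta$ minimizes $\psi$. For any $\vartheta\in\Theta_t(\G)$, the inclusion $\G^\theta\subset\G^{\theta+\vartheta}$ is therefore an equality. Thus $\vartheta$ is reversible in $\G^\theta$. Any market containing $\G$ in which $\theta$ is reversible contains $\G^\theta$. \ep

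We call $R:=R_0$ the {\sl relaxation}. The definition gives the monotonicity property
\[
\G\subset\G'\ \mbox{ and }\ s\ge t\quad\Longrightarrow\quad R_s\G\subset R_t\G'.
\]
It also gives a {\sl locality} property. If $\G$ is $t$-regular on $B\in\Hc_t$ and $s\ge t$, then $R_s\G=\G$ on $B$, so $R_s\G$ is again $t$-regular on $B$. Conversely, $R_t\G=\G$ on $B$ implies that $\G$ is $t$-regular on $B$.

A market is {\sl derived} if it is obtained from $\G^F$ by finitely many operations $R_t$. It is {\sl proper} if every trade of the form $(0,\xi)$ has $\xi\le0$.

\begin{Lemma}\label{lem derived}
Let $\G$ be derived. Then $A(\G)\subset\clA$ and, almost surely,
\begin{equation}\label{eq lattice}
(a,x),\,(a,y)\in\G_s\quad\Longrightarrow\quad(a,x\vee y)\in\G_s .
\end{equation}
In particular, $\G$ is proper if it is arbitrage-free.
\end{Lemma}

\proof Write $\G^0=\G^F$, $\G^{j+1}=(\G^j)^{\theta^j}$ with $\theta^j$ null in $\G^j$, and $\G=\G^k$. By convexity, $\inte\G^{j+1}_s=\inte\G^j_s+\R\theta^j_s$. Since $\theta^j_s\in\G^j_s$, it follows that
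\begin{equation}\label{eq int}
w\in\inte\G^{j+1}_s\quad\Longrightarrow\quad w+c\,\theta^j_s\in\inte\G^j_s\ \mbox{ for all large }c.
\end{equation}

\no{\bf 1.} Let $\theta$ be a strategy of $\G$ and $\delta>0$. Then $\theta_s+\delta z_s\in\inte\G^k_s$. Using \eqref{eq int}, choose successively constants $c_{k-1},\dots,c_0$ such that
\[
\vartheta:=\theta+\delta z+\sum_{j<k}c_j\theta^j
\]
satisfies $\vartheta_s\in\G^F_s$ for all $s$, on an event $E$ of probability at least $1-\delta$. The orders of $\vartheta$ are adapted, and $V(\vartheta)=V(\theta)+\delta V(z)$. Let $\mu_s$ be the order of $\vartheta_s$ where it lies in $\Ac$, and $0$ elsewhere. Then $V(\vartheta)\wedge\sum_sF_s(\mu_s)$ belongs to $A_T(F)$ and equals $V(\vartheta)$ on $E$. It converges in probability to $V(\theta)$ as $\delta\to0$.

\no{\bf 2.} Property \eqref{eq lattice} holds for $\G^F$. Assume it for $\G^j$, and take $(a,x),(a,y)\in\G^{j+1}_s$. By \eqref{eq int}, adding $\delta z_s+c\theta^j_s$ with $c$ large brings both points into $\G^j_s$. Hence $(a,x\vee y)+\delta z_s\in\G^{j+1}_s$, and we let $\delta\to0$. Finally, if $(0,\xi)$ is a trade, then so is $(0,\xi\vee0)$, which proves the last assertion. \ep

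\begin{Remark}\label{rem lin}{\rm
For linear $F$, relaxation only removes sign constraints. Call a market {\sl linear} if, for some sets $I^i_t\in\Hc_t$,
\[
\G_t(\omega)=\{(a,x):x\le Y_t(\omega)a,\ \ a^i\ge0\mbox{ whenever }\omega\notin I^i_t\}.
\]
Such a market is proper. Suppose that it has no arbitrage vanishing before date $s$. A generator $\theta$ of $R_s\G$ must then satisfy $\xi_t=Y_t\eta_t$ for all $t$. Therefore $R_s\G$ is the linear market with the sets $I^i_t\cup\{\eta^i_t>0\}$. Moreover, for each trade $\vartheta_t=(\mu,\zeta)$ of $R_s\G$,
\begin{equation}\label{eq lin}
\vartheta_t+\lambda\theta_t\in\G_t\quad\mbox{for some }\lambda\in L^0(\R_+;\Hc_t).
\end{equation}
One can take $\lambda=\sum_{i:\,\eta^i_t>0}(\mu^i)^-/\eta^i_t$.}
\end{Remark}

\subsubsection{The number of relaxations}

Set
\[
K:=(m+1)^T-1,\qquad M:=(m-1)(m+1)^T .
\]
Whenever $M$ appears, we assume that $m\ge2$. A model with $m=1$ is covered by adding a coordinate on which $F$ does not depend.

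\begin{Proposition}\label{prop closure}
Let $F\in\Fbb$.

\no{\rm(i)} If $R^M\G^F$ is arbitrage-free, then $\clA=A(R^M\G^F)$.

\no{\rm(ii)} If $F$ is linear, $T\ge1$ and $R^{K-1}\G^F$ is arbitrage-free, then $\clA=A(R^K\G^F)$ and $\clA\cap L^0_+=\{0\}$.
\end{Proposition}

Two lemmas prepare the proof. The first produces a regular market by relaxing in a convenient order. Define the compositions
\[
W_{T+1}:=\mathrm{id},\qquad W_t:=(W_{t+1}R_t)^m\,W_{t+1},\quad t\in\T .
\]

\begin{Lemma}\label{lem count}
If $W_t\G$ is proper, then it is $t$-regular.
\end{Lemma}

\proof We use backward induction, starting from $\Theta_{T+1}=\{0\}$. The markets
\[
\G^j:=(W_{t+1}R_t)^jW_{t+1}\G,\qquad0\le j\le m,
\]
increase to $\G^m=W_t\G$. They are therefore proper, and hence $(t+1)$-regular.

\no{\bf 1.} We first show that every $\theta\in\Theta_t(\G^j)$ with $\eta_t=0$ is reversible. If $t=T$, then $\theta=0$. If $t<T$, properness gives $\xi_t\le0$. Moving the trade $(0,\xi_t)$ from date $t$ to date $T$ produces $\theta'\in\Theta_{t+1}(\G^j)$, which is reversible. Thus $(0,-\xi_t)=\theta_T-\theta'_T\in\G^j_T$. By properness again, $\xi_t=0$, and so $\theta=\theta'$.

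\no{\bf 2.} Suppose that some $\theta^m\in\Theta_t(\G^m)$ is not reversible. Given a non-reversible $\theta^j\in\Theta_t(\G^j)$, let
\[
B_j:=\big\{\P[-\theta^j_s\notin\G^j_s\mbox{ for some }s\mid\Hc_t]>0\big\}.
\]
This set is not negligible. For every non-negligible $\Hc_t$-set $B\subset B_j$, the strategy $\theta^j\1_B$ is not reversible in $\G^j$. If $j\ge1$, locality shows that $\G^{j-1}$ is not $t$-regular on $B_j$. We can thus choose a non-reversible $\theta^{j-1}\in\Theta_t(\G^{j-1})$ vanishing outside $B_j$. This defines $\theta^m,\dots,\theta^0$, with $B_0\subset\dots\subset B_m$.

The $m+1$ orders $\eta^0_t,\dots,\eta^m_t$ are linearly dependent at each $\omega$. Hence there are an index $j$, a non-negligible $\Hc_t$-set $B\subset B_0$ and $\Hc_t$-measurable scalars $\lambda_i$ such that $\eta^j_t=\sum_{i<j}\lambda_i\eta^i_t$ on $B$. For $i<j$, the strategy $\theta^i$ is reversible in $\G^j\supset R_t\G^i$. So $\vartheta:=\1_B\sum_{i<j}\lambda_i\theta^i$ is a reversible element of $\Theta_t(\G^j)$. By 1., $\theta^j\1_B-\vartheta$ is reversible too. Then $\theta^j\1_B$ is reversible, a contradiction. \ep

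The composition $W_0$ has $(m+1)^{T+1}-1$ factors. To reach the optimal bound, we show that some operations at the last date are redundant. Say that $\G$ is {\sl tame on} $B\in\Hc_T$ if, for each date-$T$ trade $\theta_T$ of $R_T\G$, there is $\vartheta\in\Theta_T(\G)$ with $\theta_T+\vartheta_T\in\G_T$ on $B$. This property passes to finite unions of sets, and holds if $\G$ is $T$-regular on $B$. If $\G$ is tame, meaning tame on $\Omega$, then
\begin{equation}\label{eq tame}
A(R_T\G)=A(\G),\qquad R_TR_T\G=R_T\G,\qquad RR_T\G=R\G .
\end{equation}
The first identity is immediate. The other two hold because each element of $\Theta_t(R_T\G)$ is a difference of two elements of $\Theta_t(\G)$.

\begin{Lemma}\label{lem tame}
Let $\G$ be derived and $m\ge2$.

\no{\rm(i)} If $R_T^{m-1}\G$ is arbitrage-free, then it is tame.

\no{\rm(ii)} If $\G$ is $T$-regular, $s<T$ and $R_T^{m-2}R_s\G$ is arbitrage-free, then the latter is tame.
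\end{Lemma}

\proof Call $b\in L^0(\R^m;\Hc_T)$ {\sl frictionless} in a market $\Delta$ if $\pm(b,\xi)\in\Delta_T$ for some random vector $\xi$. Linear combinations of frictionless orders with $\Hc_T$-measurable coefficients are frictionless.

Let $\Delta$ be derived, $B\in\Hc_T$ and $r\in\{0,1\}$. If $r=1$, suppose that some frictionless order $b$ of $\Delta$ is nonzero everywhere on $B$. Put $\Delta^j:=R_T^j\Delta$ and $n:=m-1-r$, and assume that $\Delta^n$ is arbitrage-free. In 1.\ and 2.\ we prove that $\Delta^n$ is tame on $B$.

\no{\bf 1.} For $0\le j\le n$, let $(\mu_j,0)$ be the last trade of a generator of $R_T\Delta^j$. Consider the list $\mu_0,\dots,\mu_n$, preceded by $b$ if $r=1$. It has $m$ terms, and the predecessors of $\mu_j$ are frictionless in $\Delta^j$. Let $B_j\in\Hc_T$ be the set where $\mu_j$ lies in the span of its predecessors.

Then $\pm(\mu_j\1_{B_j},\xi)\in\Delta^j_T$ for some $\xi$. Since $(\mu_j\1_{B_j},0)\in\Delta^j_T$, we get $(0,-\xi)\in\Delta^j_T$. Properness gives $\xi\ge0$, and absence of arbitrage then gives $\xi=0$. Hence $R_T\Delta^j=\Delta^j$ on $B_j$. By locality, $\Delta^n$ is $T$-regular, and so tame, on $B_j$.

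\no{\bf 2.} On $B':=B\setminus\bigcup_jB_j$ the list is a basis of $\R^m$. Rename it $b_1,\dots,b_{m-1},\mu$, where $\mu=\mu_n$, and choose $\xi_i$ with $\pm(b_i,\xi_i)\in\Delta^n_T$. The random closed set $\{x:(\mu,x)\in\Delta^n_T\}$ contains $0$. By \eqref{eq lattice} and absence of arbitrage, all its selectors are nonpositive, so it is a.s.\ contained in $-\R^d_+$. Adding a multiple of $(\mu,0)$ and rescaling, we see that $(\alpha\mu,x)\in\Delta^n_T$ implies $x\le0$ for every real $\alpha$. On $B'$, the cone $\Delta^n_T$ is therefore contained in
\[
H:=\Big\{\sum_i\beta_i(b_i,\xi_i)+(\alpha\mu,x):\ \alpha,\beta_i\in\R,\ x\le0\Big\}.
\]
As $H$ is a closed convex cone containing $\pm(\mu,0)$, it also contains $(R_T\Delta^n)_T$ there. The points of $H$ with $\alpha\ge0$ belong to $\Delta^n_T$. For a trade of $R_T\Delta^n$, the coefficient $\alpha$ is determined on $B'$ by the order, so it is $\Hc_T$-measurable. Adding $\alpha^-\1_{B'}(\mu,0)$ proves tameness on $B'$.

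\no{\bf 3.} Assertion (i) is the case $r=0$, $B=\Omega$. For (ii), let $\theta$ generate $\Delta:=R_s\G$. The order $\eta_T$ is frictionless in $\Delta$, so the case $r=1$ applies on $B:=\{\eta_T\ne0\}$. On $B^c$, properness of $\G$ gives $\xi_T\le0$. Replacing $\theta_T$ by $\theta_T\1_B$ yields a strategy of $\G$ with value $-\xi_T\1_{B^c}\ge0$, so $\theta_T=0$ on $B^c$. Thus $\Delta_T=\G_T$ on $B^c$. It follows that $\Delta$, and hence $R_T^{m-2}\Delta$, is $T$-regular on $B^c$. \ep

\no{\bf Proof of Proposition \ref{prop closure}.} The composition $W_0$ contains $(m+1)^T$ blocks $W_T=R_T^m$, separated by single factors:
\[
W_0=R_T^m\,R_{s_K}\,R_T^m\cdots R_{s_1}\,R_T^m,\qquad s_1,\dots,s_K<T .
\]

\no{\bf 1.} To prove (i), set $J_0:=R_T^{m-1}\G^F$ and $J_j:=R_T^{m-2}R_{s_j}R_TJ_{j-1}$ for $1\le j\le K$. We claim that $J_j$ is tame and contained in $R^{(m-1)(j+1)}\G^F$. Since $(m-1)(K+1)=M$, the inclusion implies that $J_j$ is arbitrage-free.

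For $j=0$, use monotonicity and Lemma \ref{lem tame}(i). If the claim holds for $j-1$, then \eqref{eq tame} shows that $R_TJ_{j-1}$ is $T$-regular and that
\[
J_j\subset R^{m-1}R_TJ_{j-1}=R^{m-1}J_{j-1}\subset R^{(m-1)(j+1)}\G^F .
\]
Lemma \ref{lem tame}(ii) completes the induction.

By \eqref{eq tame}, $R_T^mR_{s_j}R_TJ_{j-1}=R_T^2J_j=R_TJ_j$. Hence $W_0\G^F=R_TJ_K$ and $A(W_0\G^F)=A(J_K)$. The market $W_0\G^F$ is thus arbitrage-free, hence proper, hence regular by Lemma \ref{lem count}. Lemmas \ref{lem closed} and \ref{lem derived} give
\[
\clA\subset A(W_0\G^F)=A(J_K)\subset A(R^M\G^F)\subset\clA .
\]

\no{\bf 2.} To prove (ii), note from \eqref{eq lin} that a linear market is tame as soon as it has no arbitrage using only date $T$. Set $J_0:=\G^F$ and $J_j:=R_{s_j}R_TJ_{j-1}$. By Remark \ref{rem lin}, \eqref{eq tame} and induction, $J_j$ is linear and contained in $R^j\G^F$ for $j\le K$, and is arbitrage-free and tame for $j<K$.

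Suppose that $J_K$ has an arbitrage $\vartheta$ using only date $T$. Let $\theta$ generate $R_{s_K}(R_TJ_{K-1})$ and take $\lambda$ as in \eqref{eq lin}. For a large constant $c$, the strategy $\vartheta\1_{\{\lambda\le c\}}+c\theta$ is an arbitrage in $R_TJ_{K-1}$. This contradicts $A(R_TJ_{K-1})=A(J_{K-1})$.

So $J_K$ is tame, and $W_0\G^F=R_TJ_K$ is linear. It is therefore proper and regular. As in 1., $\clA=A(W_0\G^F)=A(R^K\G^F)$. Finally, let $\theta$ be a strategy of $W_0\G^F$ with value $u\ge0$. Subtracting $(0,u)$ at date $T$ gives a null, hence reversible, strategy $\theta'$. Then $(0,u)=\theta_T-\theta'_T$ is a trade, and properness gives $u=0$. \ep

\subsection{Weak no-arbitrage and consistent price systems}

We now consider the condition
\[
\NAw:\qquad A_T(F)\cap L^0_+=\{0\}.
\]
Since orders need not be integrable, we use the following variant of a familiar argument, compare \cite{KSdelayed} and \cite{B}.

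\begin{Lemma}\label{lem super}
Let $X_0,\dots,X_T$ be real random variables with $\E[|X_t|\mid\Hc_t]<\infty$ and $\E[X_t\mid\Hc_t]\le\kappa$, where $\kappa$ is a constant. If $\phi$ is integrable and $\phi\le\sum_tX_t$, then $\E[\phi]\le(T+1)\kappa$.
\end{Lemma}

\proof The variables $U_t:=\E[\sum_{s<t}X_s-\phi\mid\Hc_t]$, $0\le t\le T+1$, are well defined and finite. We have $U_{T+1}\ge0$ and $U_t\ge\E[U_{t+1}\mid\Hc_t]-\kappa$. Hence $-\E[\phi\mid\Hc_0]=U_0\ge-(T+1)\kappa$. \ep

\subsubsection{Dual characterization of $\NAw$}

A {\sl tolerance} is an $\H$-adapted process $\eps$ with values in $(0,\infty)$. Define
\[
\Zc_\eps(F):=\{Z\in L^\infty_+:\ \bar F_t(a;Z)\le\eps_t|a|\ \mbox{ for all }a\in\Ac,\ t\in\T\}.
\]
The next result is in the spirit of the asymptotic duality of infinite linear programming \cite{D}. Approximate martingale measures also appear in \cite{ABP}, where they correspond to a quantitative weakening of no-arbitrage.

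\begin{Theorem}\label{thm weak}
Let $F\in\Fbb$.

\no{\rm(i)} A claim $g\in L^1(\R^d;\Fc)$ belongs to $A_T(F)$ if and only if $\sup_{Z\in\Zc_\eps(F)}\E[Z\cdot g]<\infty$ for some tolerance $\eps$.

\no{\rm(ii)} $\NAw$ holds if and only if, for every tolerance $\eps$ and every $\delta>0$, there is $Z\in\Zc_\eps(F)$ with $\P[\min_iZ^i\ge1]\ge1-\delta$.
\end{Theorem}

\proof {\bf 1.} If $g\le\sum_tF_t(\eta_t)$, take $\eps_t:=1/(1+|\eta_t|)$. Lemma \ref{lem super} gives $\E[Z\cdot g]\le T+1$ for all $Z\in\Zc_\eps(F)$.

\no{\bf 2.} Let $g\notin A_T(F)$ and let $\eps$ be a tolerance. We show that the supremum is infinite, and may assume $\eps\le1$. Let $S$ be the set of integrable $h$ such that $h\le\sum_tF_t(\eta_t)$ for some adapted $\Ac$-valued $\eta$ with $\sum_t\E[\eps_t|\eta_t|]\le1$. This set is convex and contains $-L^1_+$.

It is also closed in $L^1$. Indeed, let $h^n\in S$ converge to $h$ in $L^1$ and a.s., with orders $\eta^n$. By (F3) applied to $\eps\eta^n$, forward convex combinations of the $\eta^n$ converge a.s.\ to an adapted $\Ac$-valued $\eta$. Fatou's lemma preserves the bound. Concavity and continuity give $h\le\sum_tF_t(\eta_t)$.

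For each $c>0$ we have $cg\notin S$. Separation gives $Z\in L^\infty_+$ with
\[
\sup_{h\in S}\E[Z\cdot h]\le1<c\,\E[Z\cdot g].
\]
Take $h=F_t(a)\1_B/\E[\eps_t\1_B]$, where $a\in\Ac$ is a unit vector and $B\in\Hc_t$ is not negligible. We get $\E[\bar F_t(a;Z)\1_B]\le\E[\eps_t\1_B]$, so $Z\in\Zc_\eps(F)$. Letting $c\to0$ proves (i).

\no{\bf 3.} Assume $\NAw$. The constant $(2,\dots,2)$ lies in the $L^1$-closure of the convex set $\Zc_\eps(F)-L^1_+$. Otherwise, separation would give a nonzero $g\in L^\infty_+$ for which the supremum in (i) is finite, and $g$ would be an arbitrage. Hence some $Z\in\Zc_\eps(F)$ satisfies $\sum_i\E[(2-Z^i)^+]\le\delta$. This implies $\P[\min_iZ^i<1]\le\delta$.

Conversely, assume the dual condition and let $g\in A_T(F)\cap L^0_+$. By truncation, we may suppose that $g$ is bounded. Take $\eps$ as in 1., and $Z_n\in\Zc_{\eps/n}(F)$ with $\P[\min_iZ^i_n\ge1]\ge1-1/n$. Since $nZ_n\in\Zc_\eps(F)$,
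\[
\sum_i\E[g^i]\le\liminf_n\E[Z_n\cdot g]\le\lim_n\,(T+1)/n=0 .
\]
Thus $g=0$. \ep

\begin{Remark}{\rm
Constant tolerances are not enough. Take $T=d=m=1$ and $\Ac=\R_+$. Let the states be $(n,\sigma)$, with $n\ge1$ and $\sigma\in\{-1,0,1\}$, of probability $2^{-n}/3$. Let $\Hc_0$ be trivial and let $\Hc_1$ reveal $n$. Suppose that the total payoff is $\sigma(\eta_0-4^{-n}\eta_1)+\eta_0\1_{\{\sigma=0\}}$. The arbitrages are given by $\eta_1=4^n\eta_0$ with $\eta_0>0$, and none has integrable orders. For constant $\eps$, the set $S$ above therefore meets $L^1_+$ only at $0$. Steps 2.\ and 3.\ show that the dual condition holds for such $\eps$, although $\NAw$ fails.}
\end{Remark}

\subsubsection{Existence of a consistent price system}

\begin{Theorem}\label{thm cps}
Let $F\in\Fbb$, $m\ge2$ and $M=(m-1)(m+1)^T$. The following are equivalent:

{\rm(a)} $\Zc(F)\ne\emptyset$;

{\rm(b)} $\clA\cap L^0_+=\{0\}$;

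{\rm(c)} $R^M\G^F$ is arbitrage-free.

\no In this case $\clA=A(R^M\G^F)$. If $F$ is linear and $T\ge1$, then $M$ may be replaced in {\rm(c)} by $(m+1)^T-2$. For every such $m$ and $T$, neither number can be lowered in {\rm(c)}.
\end{Theorem}

Under full information, the equivalence of (a) and (b) is known, see \cite{JBW}. It is proved there by dominating the market by a frictionless one. We do the same by means of a conditional version of Strassen's representation theorem \cite{Str}.

\begin{Lemma}\label{lem shadow}
Let $Z\in\Zc(F)$. There are random $d\times m$ matrices $L_t$ such that $F_t(a)\le L_ta$ on $\Ac$, the vector $L_t^\top Z$ is integrable, and $\E[L_t^\top Z\mid\Hc_t]=0$. The market
\[
\G^L_t:=\{(a,x)\in\R^m\times\R^d:x\le L_ta\}
\]
is arbitrage-free, and $\clA\subset A(\G^L)$.
\end{Lemma}

\proof Fix $t$ and put $f^i:=Z^iF^i_t$. Let $\Lambda$ be the convex set of integrable $\ell=(\ell^1,\dots,\ell^d)$, with values in $(\R^m)^d$, such that $\ell^i\cdot a\ge f^i(a)$ on $\Ac$. Put
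\[
S:=\Big\{\E\Big[\sum_i\ell^i\Bigm|\Hc_t\Big]:\ell\in\Lambda\Big\}.
\]
With $\Ac^*$ the positive dual cone of $\Ac$, we have $S+L^1(\Ac^*;\Hc_t)\subset S$. We show that $0\in S$.

\no{\bf 1.} Let $\eta\in L^\infty(\Ac;\Hc_t)$ and $\delta>0$. Choose a measurable supergradient $\ell^i$ of $f^i$ at $p:=\eta+\delta a_0$. It is integrable, because $p$ is bounded and a ball of fixed radius around $p$ lies in $\Ac$. By homogeneity, $\ell^i\cdot p=f^i(p)$ and $\ell\in\Lambda$. So $S\ne\emptyset$ and, by $\Da$,
\[
\E\Big[\eta\cdot\sum_i\ell^i\Big]\le\E[Z\cdot F_t(p)]-\delta\,\E[Z\cdot F_t(a_0)]\le-\delta\,\E[Z\cdot F_t(a_0)].
\]
Hence $\inf_{s\in S}\E[\eta\cdot s]\le0$. If $\eta\in L^\infty(\R^m;\Hc_t)$ is not $\Ac$-valued, this infimum is $-\infty$, by stability under addition of $L^1(\Ac^*;\Hc_t)$. By the Hahn--Banach theorem, $0$ lies in the $L^1$-closure of $S$.

\no{\bf 2.} Take $\ell_n\in\Lambda$ whose images in $S$ tend to $0$ in $L^1$. For $a\in\Ac$, the nonnegative variables $\ell^i_n\cdot a-f^i(a)$ have bounded expectations, since their sum over $i$ does. As $\Ac$ contains a basis, $(\ell_n)$ is bounded in $L^1$. By (F3), forward convex combinations converge a.s.\ to some $\ell\in\Lambda$. Let $s$ be its image in $S$. Fatou's lemma gives $\E[\1_B\,s\cdot a]\le0$ for all $B\in\Hc_t$ and $a\in\Ac$. Thus $-s\in\Ac^*$, and $0=s+(-s)\in S$.

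\no{\bf 3.} Take $\ell\in\Lambda$ with image $0$, and let $\ell^i/Z^i$ be the rows of $L_t$. If $0\le g\le\sum_tL_t\eta_t$ with $\eta$ adapted, Lemma \ref{lem super} with $\kappa=0$ and $\phi=1\wedge(Z\cdot g)$ gives $g=0$. So $\G^L$ is arbitrage-free. Its null strategies must then satisfy $\xi_t=L_t\eta_t$ and are reversible. By Lemma \ref{lem closed}, $A(\G^L)$ is closed, and it contains $A_T(F)$. \ep

\no{\bf Proof of Theorem \ref{thm cps}.} Lemma \ref{lem shadow} shows that (a) implies (b). For the converse, apply (F4) to $\clA\cap L^1$ and test with the claims $F_t(a)\1_B$, $B\in\Hc_t$. By Lemma \ref{lem derived}, (b) implies that every derived market is arbitrage-free. The remaining implications and the formula for $\clA$ follow from Proposition \ref{prop closure}. Optimality is proved in Subsection \ref{sub sharp}. \ep

As a consequence, the closedness theorem of K\"uhn and Molitor \cite{KM} holds under general information. Write $A_{t,T}:=\sum_{s\ge t}C_s(F)$.

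\begin{Corollary}
Let $F$ be linear or satisfy $\HA$. Assume $\NAw$ and the prospective condition $A_t(F)\cap(-A_{t,T})\subset A_{t,T}$ for all $t\in\T$. Then $A_T(F)$ is closed in probability and $\Zc(F)\ne\emptyset$.
\end{Corollary}

\proof By Remark \ref{rem model} and Theorem \ref{thm cps}, it suffices to prove closedness for linear $F$. Let $\G$ be a linear market in which, for each $t$, the values of the strategies vanishing before $t$ form the set $A_{t,T}$. We show that $R\G$ has the same property.

Let $\theta$ generate $R\G$ and put $v:=\sum_{s<t}\xi_s$. Then $-v\in A_{t,T}$. Since $v\in A_{0,T}$, we can write $v=v'+v''$ with $v'\in A_t(F)$ and $v''\in A_{t,T}$. As $-v'=v''-v\in A_{t,T}$, the prospective condition gives $v'\in A_{t,T}$, so $v\in A_{t,T}$. Hence $-\xi_t=v+\sum_{s>t}\xi_s\in A_{t,T}$. This cone is stable under multiplication by $L^0(\R_+;\Hc_t)$. By \eqref{eq lin}, it contains the payoff of every date-$t$ trade of $R\G$, as required.

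By induction, $A(R^k\G^F)=A_T(F)$ for all $k$, and Theorem \ref{thm cps} applies. \ep

\subsection{Strict and robust no-arbitrage conditions}

We recall three conditions from \cite{B}. The first two are
\[
\NAs:\ \ A_t(F)\cap(-N_t(F)+L^0_+)\subset N^0_t(F),\qquad\qquad\EF:\ \ N^0_t(F)=\{0\},
\]
each for all $t\in\T$. The third, $\NAr$, asks for some $G\in\Fbb$ satisfying $\NAw$ such that $G_t(\eta)\ge F_t(\eta)$ for all $t$ and $\eta\in L^0(\Ac;\Hc_t)$, with a.s.\ equality only if $F_t(\eta)\in N^0_t(F)$.

\begin{Theorem}\label{thm robust}
Let $F\in\Fbb$.

\no{\rm(i)} $\Dc(F)\ne\emptyset$ if and only if $\Zc(F)\ne\emptyset$ and
\begin{equation}\label{eq strict}
N_t(F)\cap\big(-\clA\big)\subset N^0_t(F)\quad\mbox{for all }t\in\T .
\end{equation}
In this case $\NAs$ and $\NAr$ hold.

\no{\rm(ii)} Assume $\NAr$, or $\NAs$ and $\EF$. If each $C_t(F)$ is closed in probability, then so is $A_T(F)$, and $\Dc(F)\ne\emptyset$.

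\no{\rm(iii)} The closedness assumption in {\rm(ii)} is automatic if $F$ is linear, or satisfies $\HA$, or satisfies $\HN$.
\end{Theorem}

The main theorem of \cite{B} is the case where $\HA$ and $\HN$ both hold, and the robust criterion for linear orders is the subject of \cite{DKS}. By Theorem \ref{thm cps}, the condition in (i) can be checked in the market $R^M\G^F$.

\medskip
\proof {\bf 1.} Let $Z\in\Dc(F)$ and take $L$ from Lemma \ref{lem shadow}. If $L_t\eta=F_t(\eta)$, then $\bar F_t(\eta;Z)=0$, and $\Db$ gives $F_t(\eta)\in N^0_t(F)$. Thus $\NAr$ holds with $G_t(a)=L_ta$. If $-F_t(\eta)\in\clA$, then $L_t\eta-F_t(\eta)\in A(\G^L)\cap L^0_+=\{0\}$. This proves \eqref{eq strict}.

Now let $g=-\xi+r\in A_t(F)$, with $\xi\in N_t(F)$ and $r\in L^0_+$. Then $r=g+\xi\in A_T(F)$, so $r=0$. By \eqref{eq strict}, $g\in N^0_t(F)$. This is $\NAs$.

\no{\bf 2.} Assume that $\Zc(F)\ne\emptyset$ and that \eqref{eq strict} holds. For $t\in\T$ and a closed ball $U$ meeting $\Ac$, with rational center and radius, put
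\[
E_{t,U}(Z):=\Big\{\max_{a\in U\cap\Ac}\bar F_t(a;Z)<0\Big\},\qquad Z\in\Zc(F).
\]
A series $\sum_nc_nZ_n$ of elements of $\Zc(F)$, with $c_n>0$ and convergent in $L^\infty$, belongs to $\Zc(F)$. Its event $E_{t,U}$ contains each $E_{t,U}(Z_n)$. Combining countably many maximizing sequences, we obtain $Z^*\in\Zc(F)$ which maximizes all the probabilities $\P[E_{t,U}(\cdot)]$. Considering $Z+Z^*$ shows that $E_{t,U}(Z)\subset E_{t,U}(Z^*)$ for all $Z\in\Zc(F)$.

Let $\eta\in L^0(\Ac;\Hc_t)$ and $\mu:=\eta\,\1_{\{\bar F_t(\eta;Z^*)=0\}}/(1+|\eta|)$. By the above inclusions and continuity in $a$, we have $\bar F_t(\mu;Z)=0$ for every $Z\in\Zc(F)$. If $-F_t(\mu)\notin\clA$, separation from $\clA\cap L^1$ gives $Z'\in L^\infty_+$ satisfying $\Da$ and $\E[Z'\cdot F_t(\mu)]<0$. This is impossible, since $Z'+Z^*\in\Zc(F)$. So \eqref{eq strict} gives $F_t(\mu)\in N^0_t(F)$. Multiplying by $1+|\eta|$, we obtain $\Db$ for $Z^*$. This proves (i).

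\no{\bf 3.} As in \cite{B}, either no-arbitrage hypothesis of (ii) implies $\NAw$ and
\begin{equation}\label{eq key}
N_s(F)\cap(-A_T(F))\subset N^0_s(F)\quad\mbox{for all }s\in\T .
\end{equation}
The first assertion is immediate. For the second, let $\xi=F_s(\eta)\in-A_T(F)$. Under $\NAr$, we have $G_s(\eta)-\xi\in A_T(G)\cap L^0_+=\{0\}$, so $\xi\in N^0_s(F)$.

Under $\NAs$ and $\EF$, we have $A_t(F)\cap(-N_t(F))=\{0\}$ for all $t$. Let $t\ge s$ be minimal with $-\xi\in A_t(F)$. If $t>s$, write $-\xi=g+\xi_t$ with $g\in A_{t-1}(F)$ and $\xi_t\in N_t(F)$. Then $-\xi_t=g+\xi\in A_t(F)$, so $\xi_t=0$, against minimality. Hence $t=s$, and $\xi=0$.

\no{\bf 4.} We prove (ii). Regard $(F_t,\Hc_t)$ as a model with a single date, and let $\Delta_t$ be its $m$-fold relaxation. By Lemma \ref{lem derived} and closedness, its set of values is still $C_t(F)$. It is thus arbitrage-free and proper. By Lemma \ref{lem count} with horizon $0$, it is regular as a one-date market.

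The market $\Delta:=(\Delta_t)_{t\in\T}$ satisfies $A(\Delta)=A_T(F)$. Let $\theta$ be a null strategy of $\Delta$. Each $\xi_t$ lies in $C_t(F)$. By $\NAw$ no asset is discarded, so $\xi_t\in N_t(F)$. By \eqref{eq key}, $-\xi_t=F_t(\mu_t)$ for some $\mu_t\in L^0(\Ac;\Hc_t)$. The trade $(\eta_t+\mu_t,0)$ is null in the one-date market $\Delta_t$, hence reversible. Therefore
\[
-\theta_t=-(\eta_t+\mu_t,0)+(\mu_t,-\xi_t)\in\Delta_t .
\]
So $\Delta$ is regular, and $A_T(F)$ is closed by Lemma \ref{lem closed}. Now (F4) gives $\Zc(F)\ne\emptyset$, and \eqref{eq key} coincides with \eqref{eq strict}. By (i), $\Dc(F)\ne\emptyset$.

\no{\bf 5.} For (iii), consider the one-date market $\G^F_t$, which is arbitrage-free by 3. If $(\eta,0)$ is a trade, then $F_t(\eta)=0\in N^0_t(F)$. Under $\HN$ this market is therefore regular. If $F$ is linear, it is tame by \eqref{eq lin}, so its relaxation is regular and has the same values by \eqref{eq tame}. In both cases Lemma \ref{lem closed} shows that $C_t(F)$ is closed. Remark \ref{rem model} reduces $\HA$ to the linear case. \ep

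\begin{Remark}\label{rem counter}{\rm
The closedness assumption cannot be dropped, even with one state and one date. Take $\Ac=\R^2$, $d=2$ and
\[
F_0(b,c)=\big(c-\sqrt{b^2+c^2},\ b\big),\qquad G_0:=(F^1_0/2,\ F^2_0).
\]
The component $F^1_0$ is nonpositive, and vanishes only where $F_0=0$. Both $A_0(F)$ and $A_0(G)$ thus lie in $H:=\{x^1<0\}\cup\{x^1=0,\ x^2\le0\}$, and $H\cap(-H)=\{0\}$. It follows that $\NAr$, $\NAs$ and $\EF$ all hold. But $F_0(1,c)\to(0,1)$ as $c\to\infty$, so even $\Zc(F)$ is empty.}
\end{Remark}

\section{Applications and examples}\label{sec ex}

For $Z\in L^\infty_+$ we write $\bar Z_t:=\E[Z\mid\Hc_t]$.

\subsection{Security market with basket fees}

Let $d=m+1$, the first asset being cash. Suppose that a basket $a\in\Ac$ is bought at prices $S_t$, with a fee $c_t(a)\ge0$ which is continuous and sublinear in $a$:
\[
F_t(a)=\big(-S_t\cdot a-c_t(a),\ a\big).
\]
Neither $S$ nor $c$ has to be adapted. A fee based on the risk of the basket, such as $c_t(a)=(a^\top\Sigma_ta)^{1/2}$ for a covariance matrix $\Sigma_t$, generally violates $\HA$. On the other hand, $F_t(\eta')=-F_t(\eta)$ forces $\eta'=-\eta$, so $\HN$ holds. By Theorem \ref{thm robust}, $\NAr$ is equivalent to $\Dc(F)\ne\emptyset$.

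To interpret $\Da$, put $d\Q/d\P=Z^1/\E[Z^1]$. The process $X_t:=(\bar Z^2_t,\dots,\bar Z^d_t)/\bar Z^1_t$ is a $(\Q,\H)$-martingale, and $\Da$ becomes
\[
\big(X_t-\E^\Q[S_t\mid\Hc_t]\big)\cdot a\le\E^\Q[c_t(a)\mid\Hc_t],\qquad a\in\Ac ,
\]
where $\P$ is chosen so that $S$ is integrable as well.

\subsection{Currency market}

Let $\pi^{ij}_t$ be the number of units of asset $i$ paid for one unit of asset $j$, and let $(e_i)$ be the canonical basis of $\R^d$. Orders $a^{ij}\ge0$ give the linear model
\[
F_t(a)=\sum_{i\ne j}a^{ij}(e_j-\pi^{ij}_te_i),\qquad m=d(d-1).
\]
By Theorem \ref{thm weak}, $\NAw$ holds if and only if, for every tolerance $\eps$ and every $\delta>0$, there is $Z\in L^\infty_+$ with
\[
\bar Z^j_t\le\E[Z^i\pi^{ij}_t\mid\Hc_t]+\eps_t\quad(i\ne j,\ t\in\T),\qquad\P[\min_iZ^i\ge1]\ge1-\delta .
\]
In the absence of arbitrage, one relaxation allows every exchange used by a null strategy to be carried out backwards at the same rate, on the event where it is used. For $T\ge1$, a consistent price system exists if and only if no arbitrage is present after $(d^2-d+1)^T-2$ such rounds.

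\subsection{Optimality of the number of relaxations}\label{sub sharp}

We complete the proof of Theorem \ref{thm cps}. In both examples $d=1$, $\Ac=\R^m_+$, $m\ge2$, and every state has positive probability.

Each state carries an index $k\in\{0,\dots,K\}$, written with $T$ digits in base $m+1$. For $t<T$, the $\sigma$-algebra $\Hc_t$ reveals the first $t$ digits of $k$. The $i$-th coordinate of the order placed at a date $t<T$, after the word $w$ has been observed, is denoted by $p_l$, where $l$ has the digits $w\,i\,0\cdots0$. This identifies the adapted orders before date $T$ with the vectors $(p_1,\dots,p_K)$.

In a state of index $k$, the order $p_k$ is actually placed if $k\ge1$. So is $p_{k+1}$ if $k<K$: when $k+1$ has the digits $w\,i\,0\cdots0$, the digits of $k$ are $w\,(i-1)\,m\cdots m$. The payoff in such a state may therefore involve both $p_k$ and $p_{k+1}$.

\begin{Proposition}
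For all $m\ge2$ and $T\ge0$, there is a model on a finite probability space for which $R^{M-1}\G^F$ is arbitrage-free and $\Zc(F)=\emptyset$.
\end{Proposition}

\proof Let $\Hc_T$ reveal $k$, and denote the last order on that atom by $(y^k_1,\dots,y^k_m)$. On $\R^2_+$ define $h(u,v):=-v^2/(u+v)$, with $h(0,0):=0$. This function is continuous, concave and homogeneous. It is nonpositive and vanishes only for $v=0$. Moreover, $h(u+c,v)\to0$ as $c\to\infty$. We use it to link variables, much as in Sturm's example \cite{St}.

For each $k$, take one state for each of the following total payoffs:
\[
\begin{array}{ll}
\pm(p_k-y^k_1)\quad\mbox{if }k\ge1,\qquad&\pm(p_{k+1}-y^k_m)\quad\mbox{if }k<K,\\[1mm]
h(y^k_i,y^k_{i+1})\quad\mbox{for }1\le i<m,\qquad&y^K_m\quad\mbox{if }k=K.
\end{array}
\]
Assigning each term to the date of its order defines $F\in\Fbb$.

A strategy with nonnegative value satisfies $y^{k-1}_m=p_k=y^k_1$ for $1\le k\le K$. After these identifications the variables form a single chain $x_0,\dots,x_M$, where $x_{k(m-1)+i-1}=y^k_i$. The remaining payoffs are the links $h(x_l,x_{l+1})$, $l<M$, and the gain $x_M$.

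We claim that, for $j\le M$, the market $R^j\G^F$ is obtained as follows: for each $l<j$, remove the sign constraints on all copies of $x_l$, and replace the link $h(x_l,x_{l+1})$ by $0$. This is true for $j=0$. Assume it for some $j<M$. The surviving links force $x_{j+1}=\dots=x_M=0$ in every strategy with nonnegative value. All total payoffs then vanish, so the market is arbitrage-free.

Let $\theta$ be the null strategy with $x_j=1$ and all other $x_l=0$. Passing to the tangent cones at $\theta$ removes the sign constraints on the copies of $x_j$. It replaces $h(x_j,x_{j+1})$ by $\lim_{c\to\infty}h(x_j+c,x_{j+1})=0$. The other payoffs are unchanged, since they are linear or do not involve $x_j$. All null strategies of $R^j\G^F$ are reversible in the resulting market, which is thus $R^{j+1}\G^F$. This proves the claim.

In $R^M\G^F$, taking $x_M=1$ and all other variables zero is an arbitrage. By Lemmas \ref{lem derived} and \ref{lem shadow}, $\Zc(F)=\emptyset$. \ep

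\begin{Proposition}
For all $m\ge2$ and $T\ge1$, there is a linear model for which $R^{K-2}\G^F$ is arbitrage-free and $\Zc(F)=\emptyset$.
\end{Proposition}

\proof The links now exploit an unbounded quantity revealed too late, as in the counterexamples of \cite{S} and \cite{Ku}. Take the states $(k,n,\sigma)$, with $1\le k\le K$, $n\ge1$ and $\sigma=\pm1$, and probabilities proportional to $2^{-n}$. Every word of length less than $T$ still occurs. Let $\Hc_T$ reveal $(k,n)$, and let $s_{k,n}$ be the first coordinate of the last order on that atom. The total payoff is
\[
\sigma\,(p_k-np_{k+1}-s_{k,n})\quad\mbox{if }k<K,\qquad\qquad p_K\quad\mbox{if }k=K .
\]
Coordinates which do not appear here play no role. A strategy with nonnegative value satisfies $s_{k,n}=p_k-np_{k+1}$ for all $k<K$ and $n\ge1$.

We claim that, for $j\le K-1$, the sign constraints removed in $R^j\G^F$ are those on $p_k$ and $s_{k,n}$ with $k\le j$. This is true for $j=0$. Assume it for some $j\le K-2$. For $j<k<K$, a strategy with nonnegative value has $p_k\ge np_{k+1}\ge0$ for all $n$, so $p_{k+1}=0$. Thus $p_k$ and $s_{k,n}$ vanish for $k\ge j+2$. In particular $p_K=0$, and the market is arbitrage-free.

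Now take $p_{j+1}=1$ and all other $p_k=0$. This requires $s_{j+1,n}=1$, and $s_{j,n}=-n$ if $j\ge1$, which is allowed. The resulting strategy is null, and Remark \ref{rem lin} gives the claim for $j+1$.

In $R^{K-1}\G^F$, taking $p_K=1$, $s_{K-1,n}=-n$ and all other variables zero is an arbitrage. Hence $\Zc(F)=\emptyset$. \ep

\begin{thebibliography}{99}

\bibitem{ABP} B. Acciaio, J. Backhoff-Veraguas and G. Pammer, Quantitative fundamental theorem of asset pricing, {\sl Math. Finance} 35 (2025).

\bibitem{BW} J. M. Borwein and H. Wolkowicz, Regularizing the abstract convex program, {\sl J. Math. Anal. Appl.} 83 (1981), 495--530.

\bibitem{B} B. Bouchard, No-arbitrage in discrete-time markets with proportional transaction costs and general information structure, {\sl Finance Stoch.} 10 (2006), 276--297; arXiv:math/0501045.

\bibitem{DKS} D. De Valli\`ere, Yu. Kabanov and C. Stricker, No-arbitrage criteria for financial markets with transaction costs and incomplete information, {\sl Finance Stoch.} 11 (2007), 237--251.

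\bibitem{D} R. J. Duffin, Infinite programs, in {\sl Linear Inequalities and Related Systems}, Princeton University Press (1956), 157--170.

\bibitem{Gr} P. G. Grigoriev, On low dimensional case in the fundamental asset pricing theorem with transaction costs, {\sl Statist. Decisions} 23 (2005), 33--48.

\bibitem{JBW} S. Jacka, A. Berkaoui and J. Warren, No arbitrage and closure results for trading cones with transaction costs, {\sl Finance Stoch.} 12 (2008), 583--600; arXiv:math/0602178.

\bibitem{KRS02} Yu. Kabanov, M. R\'asonyi and C. Stricker, No-arbitrage criteria for financial markets with efficient friction, {\sl Finance Stoch.} 6 (2002), 371--382.

\bibitem{KRS03} Yu. Kabanov, M. R\'asonyi and C. Stricker, On the closedness of sums of convex cones in $L^0$ and the robust no-arbitrage property, {\sl Finance Stoch.} 7 (2003), 403--411.

\bibitem{KS} Yu. Kabanov and M. Safarian, {\sl Markets with Transaction Costs: Mathematical Theory}, Springer (2009).

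\bibitem{KSdelayed} Yu. Kabanov and C. Stricker, The Dalang--Morton--Willinger theorem under delayed and restricted information, {\sl S\'eminaire de Probabilit\'es XXXIX}, Springer (2006), 209--213.

\bibitem{Ku} C. K\"uhn, How local in time is the no-arbitrage property under capital gains taxes?, arXiv:1802.06386.

\bibitem{KM} C. K\"uhn and A. Molitor, Prospective strict no-arbitrage and the fundamental theorem of asset pricing under transaction costs, {\sl Finance Stoch.} 23 (2019), 1049--1077; arXiv:1811.11621.

\bibitem{P} T. Pennanen, Convex duality in stochastic optimization and mathematical finance, {\sl Math. Oper. Res.} 36 (2011), 340--362.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, {\sl Variational Analysis}, Springer (1998).

\bibitem{S} W. Schachermayer, The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time, {\sl Math. Finance} 14 (2004), 19--48.

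\bibitem{Str} V. Strassen, The existence of probability measures with given marginals, {\sl Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{St} J. F. Sturm, Error bounds for linear matrix inequalities, {\sl SIAM J. Optim.} 10 (2000), 1228--1248.

\end{thebibliography}

\end{document}
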